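\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainrestatement}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\grano}{\mathcal{O}^{\textup{grand}}}

\title{A Short Proof of Orbit Transversality for Projective Space}
\author{Claude}
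\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu proved that for a dominant endomorphism of \(\PP^n\) over a number field, after a single finite extension of that field, no proper closed subset meets all rational grand orbits.
We give a short, self-contained proof.
Near a suitable periodic point, prescribing the valuations of the coordinates cuts out invariant sets, and any given hypersurface misses one of them.
The argument also shows that the field extension is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}
The Dynamical Mordell--Lang conjecture predicts that, in characteristic zero, the times at which an orbit visits a subvariety make up finitely many arithmetic progressions~\cite{BGT}.
There the starting point is given.
If we are free to choose it, we may hope for no visits at all, even by the other orbits that merge with it:
\begin{quote}
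\itshape
Given a proper closed subset, is there a rational point whose orbit merges with the orbit of no rational point of that subset?
\end{quote}
We use the terminology of~\cite{Lu}. Let \(f\) be an endomorphism of a variety \(X\), both defined over a field \(K\).

\begin{definition}
For \(P\in X(K)\), the \emph{grand \((f,K)\)-orbit} \(\grano_{f,K}(P)\) consists of all \(Q\in X(K)\) such that \(f^j(Q)=f^m(P)\) for some \(j,m\ge 0\).
\end{definition}

\begin{definition}
Choosing one point from each grand \((f,K)\)-orbit produces an \emph{\((f,K)\)-transversal}.
The triple \((X,f,K)\) is \emph{strongly dense orbit transversal} (S-DOT) if \(K\) has a finite extension \(L\) for which all \((f,L)\)-transversals are Zariski dense.
\end{definition}

A transversal fails to be dense when it lies in a proper closed subset, so S-DOT says that the question above always has a positive answer over some fixed field \(L\).
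Our aim is a simple proof of the following theorem of Lu~\cite[Theorem~1.3]{Lu}.

\begin{theorem}\label{thm:main}
Let \(K\) be a number field and \(f\colon\PP^n\to\PP^n\) a dominant endomorphism defined over \(K\).
Some finite extension \(L/K\) has the following property: whenever \(V\subsetneq\PP^n\) is closed, there exists \(P\in\PP^n(L)\) with
\[
\grano_{f,L}(P)\cap V(L)=\varnothing.
\]
That is, \((\PP^n,f,K)\) is S-DOT.
\end{theorem}

The problem comes from Pasten and Silverman, who treated linear maps having a dense orbit~\cite[Theorem~4.1(c)]{PS}.
Lu has also settled the case of abelian varieties~\cite{LuAV}.
Pakovich~\cite{Pak} proved a stronger conclusion for endomorphisms of products of projective lines that have a dense rational orbit.

Lu's proof of Theorem~\ref{thm:main} is a count.
It takes a repelling periodic point from the equidistribution theorem of Briend and Duval~\cite{BD}.
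It then compares the number of points of a hypersurface with the lengths of cycles, modulo high powers of a prime that depends on \(V\) and has residue degree at least two.
Linear maps require a second count.
The proof below replaces these estimates by the ultrametric inequality.
One prime serves for every \(V\), the same local argument applies in every degree, and only textbook algebra is quoted.

Several ingredients are borrowed.
From~\cite{Lu} we keep the plan of working in the residue class of a periodic point with invertible differential, and the observation that orbits enter this class in bounded time; such invariant neighborhoods appear earlier in~\cite[\S2]{ABR}.
Avoiding a hypersurface by giving the terms of its equation distinct valuations is the device used for linear maps in~\cite[proof of Theorem~4.1(c)]{PS}, and for products of M\"obius transformations in~\cite[Lemma~5.4]{Pak}.
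Our construction of the periodic point shortens an argument of Borisov and Sapir~\cite[\S3]{BS} and combines it with the lifting argument of Fakhruddin~\cite[proof of Theorem~5.1]{Fak}.
What we add is Lemma~\ref{lem:invariant}, which makes the valuation device work for nonlinear maps.

\begin{remark}
Theorem~\ref{thm:main} in fact holds with \(L=K\). This requires only a more careful choice of the prime; see Remark~\ref{rem:ground}.
\end{remark}

\section{Structure of the proof}
There are four steps.
\begin{enumerate}
\item Lemma~\ref{lem:periodic} provides a fixed point \(\alpha\) of an iterate \(g=f^r\) at which the differential is invertible. We take coordinates centered at \(\alpha\) that make this differential upper triangular.
\item At a good prime, let \(S_w\) be the set of points whose coordinates have valuations \(w_1,\dots,w_n\). If \(0<w_1<\dots<w_n<2w_1\), then by Lemma~\ref{lem:invariant} a \(g\)-orbit inside the residue class of \(\alpha\) can neither enter nor leave \(S_w\).
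\item Hence a \(g\)-orbit that ever visits \(S_w\) is there at a fixed time \(M\), independent of \(w\). So only finitely many forward images of \(V\) have to be avoided.
\item Lemma~\ref{lem:avoid} gives a \(w\) for which \(S_w\) avoids them.
\end{enumerate}

\section{Periodic points and invariant sets}
We begin with the periodic point, and then prove two lemmas about valuations. Differentials are denoted by \(D\), and \(n\ge1\) throughout this section.

\begin{lemma}\label{lem:periodic}
Let \(f\) be a dominant endomorphism of \(\PP^n\) over a number field \(K\).
There are \(r\ge1\) and \(\alpha\in\PP^n(\Kbar)\) such that \(f^r(\alpha)=\alpha\) and \(D(f^r)_\alpha\) is invertible.
\end{lemma}

\begin{proof}
Put \(N=n+1\) and lift \(f\) to \(F=(F_0,\dots,F_n)\colon\Aff^N\to\Aff^N\), where the \(F_i\) are forms of degree \(d\) over \(\mathcal O_K\) with no common projective zero.
If \(d=1\), then \(F\) is an invertible matrix and any eigenline will do.

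Let \(d\ge2\), and put \(\Delta=\det DF\).
Since \(F\) is dominant and the characteristic is zero, \(\Delta\) and \(\Delta\circ F^N\) are nonzero polynomials.
Choose a prime of \(K\) modulo which \(\Delta\circ F^N\) is still nonzero and the \(F_i\) still have no common projective zero.
Let \(A\) be its local ring and \(k\) its residue field.

We first find a periodic point over \(\overline k\).
Let \(q\) be a power of \(\#k\) exceeding both \(d\) and \(\deg(\Delta\circ F^N)\), and set
\[
R=k[X_0,\dots,X_n]/(X_0^q-F_0,\dots,X_n^q-F_n).
\]
In a graded order, the relations have pairwise coprime leading monomials \(X_i^q\), so they form a Gr\"obner basis~\cite[Chapter~2]{CLO}.
Thus the \(q^N\) monomials with all exponents less than \(q\) are a basis of \(R\). In particular, \(\Delta\circ F^N\neq0\) in \(R\).
Every polynomial \(G\) over \(k\) satisfies \(G^q=G(X_0^q,\dots,X_n^q)=G\circ F\) in \(R\), and hence
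\[
\Delta^{q^N}=\Delta\circ F^N\ne0\quad\text{in }R.
\]
As \(\dim_kR=q^N\), this shows that \(\Delta\) is not nilpotent in \(R\).
So there is a point \(a\in\overline k^{\,N}\) with \(\Delta(a)\ne0\) and \(F(a)=\sigma(a)\), where \(\sigma\) raises each coordinate to the \(q\)-th power.
Since \(\sigma\) commutes with \(F\), we have \(F^j(a)=\sigma^j(a)\) for all \(j\).
Therefore \(F^r(a)=a\) for some \(r\ge1\). By the chain rule, \(\Delta_r:=\det D(F^r)\) satisfies
\[
\Delta_r(a)=\prod_{j=0}^{r-1}\Delta(a)^{q^j}\ne0.
\]

Now we lift to characteristic zero. Let \(Y\subseteq\Aff^N_A\) be defined by the \(N\) equations \(F^r(X)=X\).
Its special fiber is finite, because the top-degree parts of these equations have no common projective zero over \(\overline k\).
The local ring of \(\Aff^N_A\) at \(a\) has dimension \(N+1\), so by Krull's height theorem \(Y\) has an irreducible component of positive dimension through \(a\).
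This component lies neither in the special fiber nor in the zero locus of \(\Delta_r\).
Thus \(Y\setminus\{\Delta_r=0\}\) has nonempty generic fiber, and the Nullstellensatz gives \(b\in\Kbar^N\) with \(F^r(b)=b\) and \(\Delta_r(b)\ne0\).

Since \(d\ge2\), we have \(\Delta_r(0)=0\), so \(b\ne0\). Take \(\alpha=[b]\).
It is fixed by \(f^r\), and \(D(f^r)_\alpha\) is invertible because it is the map induced by \(D(F^r)_b\) on the quotient \(T_\alpha\PP^n=\Kbar^N/\Kbar b\).
\end{proof}

\begin{remark}
A reader willing to quote~\cite{BD}, as Lu does, can skip this proof for \(d\ge2\).
A repelling periodic point over \(\mathbb C\) satisfies both conditions of the lemma for some \(r\).
These conditions define a locally closed subset over \(K\), which is then nonempty and so has a \(\Kbar\)-point.
\end{remark}

For the next two lemmas, let \(L\) be a field with a normalized discrete valuation \(\nu\), valuation ring \(A\), and maximal ideal \(\gm\).
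For \(x\in L^n\), put \(\nu(x)=\min_i\nu(x_i)\), and let
\[
\Ucal=\{x\in L^n\mid x_1,\dots,x_n\in\gm\}.
\]
Call \(w\in\ZZ^n\) \emph{admissible} if \(0<w_1<\dots<w_n<2w_1\). For such \(w\), define the nonempty set
\[
S_w=\{x\in L^n\mid \nu(x_i)=w_i\text{ for all }i\}\subseteq\Ucal.
\]

\begin{lemma}\label{lem:invariant}
Let \(J\in\GL_n(A)\) be upper triangular, and let \(g\colon\Ucal\to\Ucal\) satisfy
\[
\nu\bigl(g(x)-Jx\bigr)\ge2\nu(x)\qquad\text{for all }x\in\Ucal.
\]
If \(w\) is admissible and \(x\in\Ucal\), then \(x\in S_w\) if and only if \(g(x)\in S_w\).
\end{lemma}

\begin{proof}
For any upper triangular \(T\in\GL_n(A)\),
\begin{equation}\label{eq:triangular}
x\in S_w\ \text{ and }\ \nu(e)\ge2w_1\quad\Longrightarrow\quad Tx+e\in S_w.
\end{equation}
Indeed, the \(i\)-th coordinate of \(Tx+e\) is \(T_{ii}x_i+\sum_{j>i}T_{ij}x_j+e_i\).
The first term has valuation \(w_i\), since \(T_{ii}\) is a unit, and the others have larger valuation by admissibility.

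Write \(y=g(x)=Jx+e\), so that \(\nu(e)\ge2\nu(x)\).
If \(x\in S_w\), then \(\nu(x)=w_1\), and~\eqref{eq:triangular} gives \(y\in S_w\).
Conversely, let \(y\in S_w\). Then \(x\neq0\) and \(\nu(Jx)=\nu(x)<\nu(e)\), so \(\nu(x)=\nu(y)=w_1\).
Hence \(\nu(J^{-1}e)\ge2w_1\), and~\eqref{eq:triangular} with \(T=J^{-1}\) gives \(x=J^{-1}y-J^{-1}e\in S_w\).
\end{proof}

\begin{lemma}\label{lem:avoid}
For every nonzero \(H\in L[x_1,\dots,x_n]\), there is an admissible \(w\) such that \(H\) has no zero in \(S_w\).
\end{lemma}

\begin{proof}
For an integer \(t\ge2\), the vector given by \(w_i=t^{n+1}+t^i\) is admissible.
At every point of \(S_w\), a nonzero term \(c\,x_1^{m_1}\cdots x_n^{m_n}\) of \(H\) has valuation
\[
\nu(c)+m_1t+\dots+m_nt^n+(m_1+\dots+m_n)t^{n+1}.
\]
Different terms give different polynomials in \(t\), so for large \(t\) these valuations are pairwise distinct.
The sum of the terms is then nonzero.
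\end{proof}

\section{Proof of the main theorem}
\begin{mainrestatement}[restated]
Let \(K\) be a number field and \(f\colon\PP^n\to\PP^n\) a dominant endomorphism defined over \(K\).
Some finite extension \(L/K\) has the following property: whenever \(V\subsetneq\PP^n\) is closed, there exists \(P\in\PP^n(L)\) with
\[
\grano_{f,L}(P)\cap V(L)=\varnothing.
\]
\end{mainrestatement}

\begin{proof}
For \(n=0\) the set \(V\) is empty, so let \(n\ge1\).
Take \(r\) and \(\alpha\) from Lemma~\ref{lem:periodic}, and put \(g=f^r\).
Over a finite extension \(L/K\), choose homogeneous coordinates such that \(\alpha=[1:0:\dots:0]\) and \(J=Dg_\alpha\) is upper triangular in the affine coordinates \(x_i=X_i/X_0\).
Write \(g=[G_0:\dots:G_n]\), scaled so that \(G_0(1,0,\dots,0)=1\). Then
\[
G_0(1,x)=1+C(x),\qquad \bigl(G_1(1,x),\dots,G_n(1,x)\bigr)=Jx+B(x),
\]
where \(C\) has no constant term and \(B\) has no terms of degree less than two.

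For all but finitely many primes \(\gp\) of \(L\), the \(G_i\) have \(\gp\)-integral coefficients, their reductions have no common projective zero, and \(\det J\) is a unit at \(\gp\).
Fix such a prime, with valuation \(\nu\) and residue field \(k\).
The reduction map \(\PP^n(L)\to\PP^n(k)\) intertwines \(g\) with a self-map \(\overline g\) of \(\PP^n(k)\).
The points with the same reduction as \(\alpha\) form the set \(\Ucal\) in our affine chart, so \(g(\Ucal)\subseteq\Ucal\).
For \(x\in\Ucal\), the element \(1+C(x)\) is a unit, and so
\[
g(x)-Jx=\frac{B(x)-C(x)Jx}{1+C(x)}
\]
has valuation at least \(2\nu(x)\). Thus Lemma~\ref{lem:invariant} applies to \(g\).

Let \(M=\#\PP^n(k)\). We claim that for every admissible \(w\) and every \(Q\in\PP^n(L)\),
\begin{equation}\label{eq:time}
g^\ell(Q)\in S_w\ \text{ for some }\ell\ge0\quad\Longrightarrow\quad g^M(Q)\in S_w.
\end{equation}
Indeed, the \(\overline g\)-orbit of the reduction of \(Q\) reaches the reduction of \(\alpha\), which is fixed.
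In a set of \(M\) elements this takes fewer than \(M\) steps, so \(g^M(Q)\in\Ucal\).
Now \(g^\ell(Q)\) and \(g^M(Q)\) both lie in \(\Ucal\), and one is a forward iterate of the other.
Repeated use of Lemma~\ref{lem:invariant} gives~\eqref{eq:time}.

Nothing so far depends on \(V\). Given a closed \(V\subsetneq\PP^n\), put
\[
W=\bigcup_{i=0}^{r-1}f^{rM+i}\bigl(V(L)\bigr).
\]
Morphisms do not increase dimension, so this set of \(L\)-points is not Zariski dense.
Hence some nonzero \(H\in L[x_1,\dots,x_n]\) vanishes at all points of \(W\) in our chart.
By Lemma~\ref{lem:avoid}, there is an admissible \(w\) with \(S_w\cap W=\varnothing\).

Let \(P\) be any point of \(S_w\), and suppose that \(f^j(Q)=f^m(P)\) for some \(Q\in V(L)\) and \(j,m\ge0\).
After applying an iterate of \(f\) to both sides, we may assume that \(r\) divides \(m\).
Write \(j=r\ell+i\) with \(0\le i<r\). By Lemma~\ref{lem:invariant},
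\[
g^\ell\bigl(f^i(Q)\bigr)=g^{m/r}(P)\in S_w.
\]
Then~\eqref{eq:time} puts \(g^M(f^i(Q))=f^{rM+i}(Q)\) in \(S_w\).
This point also lies in \(W\), a contradiction. Therefore \(\grano_{f,L}(P)\cap V(L)=\varnothing\).
\end{proof}

\begin{remark}\label{rem:ground}
To remove the field extension, we use a split prime, as in~\cite[Lemma~5.4]{Pak}.
Infinitely many rational primes \(p\) split completely in \(L\), so we may choose \(\gp\) above one of them.
Then \(L_\gp=\QQ_p\), so \(\PP^n(K)\), taken in the original coordinates, is \(\gp\)-adically dense in \(\PP^n(L)\).
The set \(S_w\) is nonempty and \(\gp\)-adically open, so it contains a point \(P\in\PP^n(K)\).
By the proof above, \(\grano_{f,K}(P)\subseteq\grano_{f,L}(P)\) is disjoint from \(V\).
Thus every \((f,K)\)-transversal is already Zariski dense.
\end{remark}

\end{document}
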